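# A short proof of the tower gap for Ramsey numbers of daisies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pudlák, Rödl and Sales proved that, for $(1+\varepsilon)r\le m\le(2-\varepsilon)r$, the hypergraph Ramsey number $R_r(m)$ exceeds the Ramsey number of daisies $D_r(m)$ by a tower of height $\varepsilon r/2$. We give a short, self-contained proof. Their argument through chromatic numbers of shift graphs is replaced by a single induction on words, which uses two colours throughout and has no cases. We also shorten their proof of the lower bound for superdaisies to one identity.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $X^{(r)}$ be the family of $r$-subsets of $X$. An *$(r,m)$-daisy* [2] is a family
$$\{K\cup P: P\in M^{(r)}\},$$
where $K$ and $M$ are disjoint and $|M|=m$. The size of $K$ is unrestricted.

Let $D_r(m)$ be the least $n$ such that every 2-colouring of the subsets of $[n]$ contains a monochromatic $(r,m)$-daisy. Let $R_r(m)$ be the least $n$ such that every 2-colouring of $[n]^{(r)}$ is constant on $M^{(r)}$ for some $m$-set $M$. Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$.

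**Theorem 1** (Pudlák, Rödl and Sales [13, Theorem 2.2]). *For every $\varepsilon>0$ there is $r_0$ such that, if $r\ge r_0$ and $(1+\varepsilon)r\le m\le(2-\varepsilon)r$, then*
$$t_{\lceil \varepsilon r/2\rceil}\bigl(D_r(m)\bigr)\le R_r(m).$$

### Previous work

The only proof of Theorem 1 that we know of is the original one. It bounds $D_r(m)$ from above by taking complements and quoting the Erdős–Rado theorem [5]. Most of its work goes into the lower bound
$$R_r(m)\ge 4\,t_{r-2}\bigl(\lfloor (m-r+1)/4\rfloor\bigr)\qquad(r\ge3,\ m\ge r+7).$$
Following Duffus, Lefmann and Rödl [4] and Pudlák and Rödl [12], this bound is obtained in four steps:

1. Colour the arcs of a digraph of given chromatic number, using many colours, so that there is no long monochromatic path.
2. Deduce an inequality between the chromatic numbers of a digraph and its line digraph.
3. Identify shift graphs with iterated line digraphs.
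4. Use step 1 again to turn the Ramsey property into a bound on a chromatic number, and iterate step 2.

There are other tower-type lower bounds for $m<2r$. Moshkovitz and Shapira [9] characterise Ramsey numbers of monotone paths by iterated down-sets, and then estimate the number of these down-sets. Pudlák, Rödl and Wesley [14] derive a bound for $R_r(r+2)$ in a few lines from a separate theorem on 3-colourings of shift graphs. Bai, Du, Hu, Liu and Wang [1] sharpen that theorem using posets. The general two-colour stepping-up lemmas [3, 8] raise a clique size by more than one at each step, so they do not keep $m-r$ fixed.

### What is new

We replace steps 1–4 by one induction, Lemma 3. The point is to colour *all words in which adjacent letters differ*, rather than only increasing sequences. In the usual stepping-up argument, an increasing sequence may be sent to a non-monotone one, and this forces a case analysis. Our larger class of words is preserved by the map we use, so the old 2-colouring can simply be pulled back. No digraphs, chromatic numbers, posets or extra colours are needed.

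We also prove the form of the Erdős–Rado bound that we need, so the proof relies on no cited result. It gives the following explicit statement.

**Theorem 2.** *Let $m=r+s$ with $s\ge5$, and put $a=\lceil s/2\rceil$. If $h,j\ge0$ are integers with $h+j=r-s-2$ and $t_j(a)\ge m^2$, then*
$$t_h\bigl(D_r(m)\bigr)<R_r(m).$$

In the range of Theorem 1 we may take $j=1$, which gives a gap of height $2r-m-3$. Whenever $r+5\le m\le 2r$, the inequality $t_j(a)\ge m^2$ holds for some $j=O(\log^* r)$. So the hypothesis $m\ge(1+\varepsilon)r$ in Theorem 1 can be weakened to $m\ge r+5$. Refinements of this kind also follow from the known bounds above. Our contribution is the simpler proof.

### Credit

We keep the outline of [13]: take complements, then compare two towers. The elementary devices in Lemma 3 are known, and they are closely related to those behind the shift graph bounds.

- Choosing an element of $A\setminus B$ for two sets of equal size comes from arc colouring [7, 11]. Naor and Stockmeyer [10] iterate this choice for distributed colour reduction.
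- Colouring by ascents and descents appears in [4, 14].
- Fox, Pach, Sudakov and Suk [6] use words with distinct adjacent letters, viewed as walks, to step from pairs to triples. For higher uniformities they use a case analysis.

Lemma 4 is the classical argument of Erdős and Rado [5].

## 2. The proof

A word is *proper* if adjacent letters are distinct. Its *$k$-windows* are its blocks of $k$ consecutive letters.

**Lemma 3.** *Let $s\ge5$ and $a=\lceil s/2\rceil$. For every $k\ge2$ there is an alphabet of $2t_{k-2}(a)$ letters, and a 2-colouring of its proper words of length $k$, such that every proper word of length $k+s$ has $k$-windows of both colours.*

*Proof.* For $k=2$, take the alphabet $[2a]$, and colour $xy$ according to whether $x<y$ or $x>y$. A proper word whose 2-windows all have one colour is strictly monotone, so its length is at most $2a<s+2$.

Suppose the statement holds for $k$, with an alphabet $\Sigma$ of $2n$ letters, where $n=t_{k-2}(a)\ge3$. Since
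$$\binom{2n}{n}=\prod_{i=1}^n\frac{n+i}{i}\ge(n+1)2^{n-1}\ge2\cdot2^n=2t_{k-1}(a),$$
we can take as our new letters $2t_{k-1}(a)$ distinct $n$-subsets of $\Sigma$. For each ordered pair of distinct new letters $A,B$, fix an element $\delta(A,B)\in A\setminus B$. For a proper word $w=A_1A_2\cdots A_p$, put
$$w'=\delta(A_1,A_2)\,\delta(A_2,A_3)\cdots\delta(A_{p-1},A_p).$$
This is a proper word over $\Sigma$, because $\delta(A,B)\notin B$ while $\delta(B,C)\in B$.

Give each proper word $u$ of length $k+1$ the colour of $u'$. If $w$ is a proper word of length $k+1+s$, then its $(k+1)$-windows have the same colours as the corresponding $k$-windows of $w'$. Since $w'$ has length $k+s$, both colours occur. ∎

Now take $k=r$, order the alphabet, and colour each $r$-set by reading it as an increasing word. An $(r+s)$-set, read in the same way, is a proper word, and its $r$-windows are among its $r$-subsets. Hence no $(r+s)$-set is monochromatic, and
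$$R_r(r+s)>2t_{r-2}(a).\tag{1}$$

**Lemma 4** (Erdős–Rado). *If $1\le k<m$, then $R_k(m)^m\le t_k(m^2)$.*

*Proof.* For $k=1$ this follows from $R_1(m)=2m-1\le2^m$. Suppose it holds for some $k\le m-2$, and put $n=R_k(m)\ge m$. It suffices to show that
$$R_{k+1}(m)\le n2^{\binom nk}.\tag{2}$$
Indeed, the right side is at most $2^{n+n^k}\le2^{n^{m-1}}$, so
$$R_{k+1}(m)^m\le2^{mn^{m-1}}\le2^{n^m}\le t_{k+1}(m^2).$$

To prove (2), take a list of $n2^{\binom nk}$ points whose $(k+1)$-subsets are 2-coloured. Go through the sets $I\in[n]^{(k)}$ in nondecreasing order of $\max I$. At the turn of $I$, let $S$ be the set of points currently in the positions $I$. Split the points $x$ that come after all of $S$ into two classes, according to the colour of $S\cup\{x\}$. Delete the smaller class, breaking ties arbitrarily.

Each turn deletes at most half of the list, so at least $n$ points always remain. From the turn of $I$ onwards, the first $\max I$ points do not change. Therefore, for every $k$-subset $S$ of the first $n$ points of the final list, all sets $S\cup\{x\}$ with $x$ after $S$ have a common colour $c(S)$. If there is no such $x$, choose $c(S)$ arbitrarily.

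Since $n=R_k(m)$, the colouring $c$ is constant on $M^{(k)}$ for some $m$-set $M$. Every $(k+1)$-subset of $M$ has the colour that $c$ gives to its first $k$ points. So $M^{(k+1)}$ is monochromatic, which proves (2). ∎

*Proof of Theorem 2.* Let $n=R_s(m)$, and 2-colour the subsets of $[n]$. Apply the definition of $R_s(m)$ to the colouring that gives each $s$-set the colour of its complement. We obtain an $m$-set $M$ such that all the sets $[n]\setminus S$ with $S\in M^{(s)}$ have one colour. These sets form an $(r,m)$-daisy with $K=[n]\setminus M$. Thus $D_r(m)\le R_s(m)$. By Lemma 4 and (1),
$$t_h\bigl(D_r(m)\bigr)\le t_{h+s}(m^2)\le t_{h+s+j}(a)=t_{r-2}(a)<R_r(m).\qquad∎$$

*Proof of Theorem 1.* Choose $r_0\ge2$ so that $\varepsilon r\ge4\log_2(2r)$ for all $r\ge r_0$. In particular, $\varepsilon r\ge8$. The number $s=m-r$ satisfies $\varepsilon r\le s\le(1-\varepsilon)r$. Hence $s\ge 8$, and
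$$2^{\lceil s/2\rceil}\ge(2r)^2\ge m^2,\qquad r-s-3\ge\varepsilon r-3\ge\lceil\varepsilon r/2\rceil.$$
Apply Theorem 2 with $j=1$ and $h=r-s-3$, and note that $t_i(x)$ increases with $i$. ∎

## 3. A supplement on superdaisies

A second theorem of [13], independent of Theorem 1, can also be proved more quickly.

Let $R_r(m;\ell)$ be the Ramsey number for $\ell$ colours. Let $D_{\le r}(m;\ell)$ be the least $n$ with the following property. For every $\ell$-colouring $\psi$ of the subsets of $[n]$, there are disjoint sets $K,M\subseteq[n]$ with $|M|=m$ such that, for $L\subseteq M$ with $|L|\le r$, the colour $\psi(K\cup L)$ depends only on $|L|$.

**Theorem 5** ([13, Theorem 2.5]). *If $\ell,r\ge2$ and $m>r$, then*
$$R_r(m;\ell)\le D_{\le r}(m;\ell)\le R_r(m+r-1;\ell^r).$$

We use the colourings of [13], and the proof of the upper bound is unchanged. In the lower bound, identity (3) replaces their auxiliary colouring and their induction on levels.

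*Proof.* For the upper bound, colour each $r$-set by the list of $\psi$-colours of its $r$ nonempty initial segments. Take a monochromatic set $Y$ of size $m+r-1$, let $M$ consist of its first $m$ points, and let $K=\emptyset$. Every nonempty $L\subseteq M$ with $|L|\le r$ is an initial segment of an $r$-subset of $Y$. So $\psi(L)$ depends only on $|L|$.

For the lower bound, let $n=D_{\le r}(m;\ell)$ and let $\varphi:[n]^{(r)}\to\mathbb Z/\ell\mathbb Z$ be any colouring. Put $\psi(X)=\sum_{E\in X^{(r)}}\varphi(E)$, and take $K,M$ as in the definition. For every $P\in M^{(r)}$,
$$\varphi(P)=\sum_{L\subseteq P}(-1)^{r-|L|}\,\psi(K\cup L).\tag{3}$$
Indeed, for an $r$-set $E\subseteq K\cup P$, the coefficient of $\varphi(E)$ on the right is $\sum_{E\cap P\subseteq L\subseteq P}(-1)^{r-|L|}$. This is $1$ if $E=P$ and $0$ otherwise. By the choice of $K$ and $M$, the right side of (3) does not depend on $P$. Hence $\varphi$ is constant on $M^{(r)}$, and $R_r(m;\ell)\le n$. ∎
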